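\documentclass{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\mJ}{\mathcal{J}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Nij}{\mathfrak{Nij}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\supp}{supp}

\newtheorem{thm}{Theorem}
\newtheorem{lma}{Lemma}
\newtheorem{qun}{Question}

\title{An elementary proof that the Nijenhuis energy has infimum zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Evans's theorem that a compact symplectic manifold with rational symplectic class has compatible almost complex structures of arbitrarily small Nijenhuis energy. An explicit perturbation in Darboux coordinates replaces the use of Donaldson hypersurfaces, and the rationality hypothesis turns out to be unnecessary.
\end{abstract}

\maketitle

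\section{Introduction}

This note is about how nearly integrable an almost complex structure compatible with a given symplectic form can be. Let $(M,\omega)$ be a compact symplectic manifold of dimension $2n$. Call an almost complex structure $J$ \emph{compatible} if $g_J=\omega(\cdot,J\cdot)$ is a Riemannian metric, and let $\mJ$ be the (nonempty) set of smooth compatible structures. The failure of $J$ to be integrable is measured by its Nijenhuis tensor
\[N_J(X,Y)=[JX,JY]-[X,Y]-J[X,JY]-J[JX,Y],\]
and the \emph{Nijenhuis energy} of $J\in\mJ$ is
\[\Nij(J)=\int_M|N_J|^2\omega^n.\]
Here and below, $N_J$ is measured in its own metric $g_J$.

The study of $\Nij$ goes back to Blair and Ianus \cite{BI}. L\^e and Wang \cite{LeWang} investigated its gradient flow and found a flow line on the Kodaira--Thurston manifold along which the energy decays to zero. They asked:

\begin{qun}
Is there a compact symplectic manifold on which $\Nij$ is bounded away from zero?
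\end{qun}

Evans \cite{Evans} showed that there is none with $[\omega]\in H^2(M;\QQ)$. His proof, the only earlier one we know of, is an induction on dimension in which one stretches the neck around a symplectic hypersurface Poincar\'e dual to a multiple of $[\omega]$. The hypersurface is supplied by a deep theorem of Donaldson \cite{Don}, and it is the reason for the rationality assumption. We prove Evans's theorem, without that assumption, from Darboux's theorem and calculus.

\begin{thm}\label{main}
Every compact symplectic manifold $(M,\omega)$ satisfies $\inf_{J\in\mJ}\Nij(J)=0$.
\end{thm}

The idea is as follows. In a Darboux chart $J$ is a symmetric matrix $Z$, and $N_J$ is a kind of curl of $Z$. Adding a small sawtooth wave to $Z$ cancels a prescribed piece of this curl, except in the thin slabs where the sawtooth drops back. Stretching the metric across those slabs makes their contribution to the energy negligible. Finitely many such moves account for all of $N_J$.

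The scheme of decomposing a tensor by means of rank-one symmetric matrices, and treating each piece with a rapid oscillation, is due to Nash \cite{Nash} and underlies Gromov's convex integration \cite{Gromov}. Lowering the energy by stretching across a real hypersurface is the mechanism of \cite{Evans}; our slabs are a local substitute for the neck used there. Almost K\"ahler metrics have also been modified in Darboux charts by Kim \cite{Kim}, with the different aim of making the scalar curvature negative. For small Nijenhuis tensors in the absence of a symplectic constraint, see \cite{FSW,Shin}.

The same proof shows that $\int_M|N_J|^p\omega^n$ has infimum zero for $1\leq p<3$. It says nothing about the scale-invariant exponent $p=2n\geq4$ singled out in \cite{Evans}.

\section{Proof}

All functions and tensors that we differentiate are smooth, and $\|\cdot\|$ is the $L^2$-norm of a function with respect to $\omega^n$. Until Section \ref{completion} we work in one Darboux chart $U\subset M$, with coordinates $(x,y)\in\RR^n\times\RR^n$ in which $\omega=\sum_j dx_j\wedge dy_j$.

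\subsection{The Nijenhuis tensor in a Darboux chart}

A positive definite real symmetric matrix $B$ defines a Hermitian norm $|v|_B^2=\bar v\cdot B^{-1}v$ on $\CC^n$, and hence on its tensor powers. For an $r$-tensor $S$, a vector $\xi\in\RR^n$ and numbers $\lambda>0$, $h\geq0$ we have
\begin{align}
B'\geq\lambda B\quad&\Longrightarrow\quad|S|_{B'}\leq\lambda^{-r/2}|S|_B,\label{mono}\\
B\geq h\,\xi\otimes\xi\quad&\Longrightarrow\quad h|\xi|_B^2\leq1.\label{short}
\end{align}
The first holds because inversion reverses the order on positive definite matrices. For the second, evaluate both quadratic forms on $B^{-1}\xi$ to get $|\xi|_B^2\geq h|\xi|_B^4$.

Given a vector $v$ and a matrix $S$, define a 3-tensor by
\[(v\wedge S)_{jkl}=v_jS_{kl}-v_kS_{jl},\]
so that $|v\wedge S|_B\leq2|v|_B|S|_B$. We use the same notation when the $v_j$ are vector fields, which then differentiate the entries of $S$.

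The first assertion below is the classical description of compatible complex structures by the Siegel upper half space (see \cite[Chapter 2]{MS}).

\begin{lma}\label{chart}
Compatible almost complex structures $J$ on $U$ correspond bijectively to maps $Z$ from $U$ to the complex symmetric $n\times n$ matrices with $B=\im Z>0$. The $(-i)$-eigenbundle of $J$ is spanned by the components $D_j=\partial_{x_j}+\sum_kZ_{jk}\partial_{y_k}$ of
\[D=\nabla_x+Z\nabla_y.\]
Moreover,
\[|N_J|=2|T|_B,\qquad\text{where }T=D\wedge Z.\]
\end{lma}

\begin{proof}
A subbundle $\Lambda\subset TU\otimes\CC$ is the $(-i)$-eigenbundle of a compatible $J$ exactly when it is Lagrangian and the Hermitian form $-i\omega(\bar X,X)$ is positive definite on it. This form vanishes on the complex span of the $\partial_{y_k}$. So such a $\Lambda$ is transverse to that span, and has a frame $D_j$ of the stated shape for a unique matrix $Z$. Since
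\[\omega(D_j,D_k)=Z_{kj}-Z_{jk},\qquad-i\omega(\bar D_j,D_k)=-i(Z_{kj}-\bar Z_{jk}),\]
the two conditions say that $Z$ is symmetric and $B>0$. We also see that $g_J(\bar D_j,D_k)=2B_{jk}$.

Put $W=[D_j,D_k]=\sum_lT_{jkl}\partial_{y_l}$. From $JD_j=-iD_j$ we get
\[N_J(D_j,\bar D_k)=0,\qquad N_J(D_j,D_k)=-2(W-iJW)\in\bar\Lambda.\]
Hence the real trilinear form $\nu=\omega(N_J(\cdot,\cdot),\cdot)$, whose norm is $|N_J|$, has only two nonzero components: its restriction to $\Lambda$ and the conjugate restriction to $\bar\Lambda$. As $\omega(JW,D_l)=i\omega(W,D_l)$, we have
\[\nu(D_j,D_k,D_l)=-4\omega(W,D_l)=4T_{jkl}.\]
Therefore $|N_J|^2=2|4T|_{2B}^2=4|T|_B^2$.
\end{proof}

We call such maps $Z$ \emph{admissible}. Decorations on $Z$ are inherited by $B$, $D$ and $T$; for example $T'=D'\wedge Z'$.

\subsection{A stretched sawtooth}

The next lemma is the heart of the proof. Note that the error is measured in the new norm.

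\begin{lma}\label{saw}
Let $Z$ be admissible, let $v:U\to\CC^n$ have compact support, and let $P=\xi\otimes\xi$ with $0\neq\xi\in\RR^n$. For every $\delta>0$ there is an admissible $Z'$, equal to $Z$ outside a compact subset of $U$, such that $B'\geq\frac12B$ and
\[T'=T-v\wedge P+E,\qquad\big\||E|_{B'}\big\|\leq\delta.\]
\end{lma}

\begin{proof}
Fix a compactly supported $\rho:U\to[0,1]$ equal to $1$ on $\supp v$. Put $A=\xi\otimes v+v\otimes\xi$, and observe that
\begin{equation}\label{alg}
\xi\wedge P=0,\qquad\xi\wedge A=-v\wedge P.
\end{equation}
For $0<\epsilon<1$ choose an $\epsilon$-periodic function $m:\RR\to[0,2\epsilon^{-3}]$ which has mean $1$ and vanishes outside $[0,\epsilon^4]+\epsilon\ZZ$. The sawtooth $s(t)=\int_0^t(1-m)$ is then $\epsilon$-periodic, with $|s|\leq\epsilon$. Regard $m$ and $s$ as functions on $U$ by setting $t=\xi\cdot x$, and define
\[\tilde Z=Z+sA,\qquad Z'=\tilde Z+ihP,\qquad\text{where }h=\epsilon m\rho^2.\]
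Then $Z'=Z$ outside $\supp\rho$. Since $sA\to0$ uniformly and $\supp\rho$ is compact, for small $\epsilon$ we have
\begin{equation}\label{lower}
B'\geq\tfrac12B+hP.
\end{equation}
In particular $Z'$ is admissible.

We compute $T'$. As $\tilde D=D+sA\nabla_y$ and $\tilde Ds=(1-m)\xi$, the Leibniz rule and \eqref{alg} give
\[\tilde T=T-(1-m)\,v\wedge P+sR,\qquad\text{where }R=(A\nabla_y)\wedge Z+\tilde D\wedge A.\]
Next, $D'=\tilde D+ih\,\xi\,\partial$ with $\partial=\xi\cdot\nabla_y$, so
\[T'=\tilde T+ih\,\xi\wedge\partial\tilde Z+i(D'h)\wedge P.\]
The vector $D'h$ differs from $2\epsilon m\rho\,\tilde D\rho$ by a multiple of $\xi$, which contributes nothing by \eqref{alg}. Thus the derivative of $m$ drops out, and
\begin{equation}\label{error}
E=sR+m\,v\wedge P+ih\,\xi\wedge\partial\tilde Z+2i\epsilon m\rho\,(\tilde D\rho)\wedge P.
\end{equation}

This tensor vanishes outside $\supp\rho$. On $\supp\rho$ the entries of $R$, $v$, $\xi$, $\tilde D\rho$ and $\partial\tilde Z=\partial Z+s\,\partial A$ are bounded independently of $\epsilon$, since none of them involves a derivative of $s$. By \eqref{mono} and \eqref{lower}, so are their $B'$-norms. Let $C$ denote constants independent of $\epsilon$. Using $v=\rho^2v$, $h\leq\epsilon m\rho$ and $|P|_{B'}=|\xi|_{B'}^2$ in \eqref{error}, we find
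\[|E|_{B'}\leq C\left(\epsilon+m\rho^2|\xi|_{B'}^2+\epsilon m\rho|\xi|_{B'}\right).\]
By \eqref{short} and \eqref{lower} we have $\epsilon m\rho^2|\xi|_{B'}^2\leq1$. So the second term in the bracket is at most $1/\epsilon$, and the third is at most $\sqrt{\epsilon m}\leq\sqrt2/\epsilon$. Consequently
\[|E|_{B'}\leq C\epsilon\ \text{ where }m=0,\qquad|E|_{B'}\leq C/\epsilon\ \text{ where }m\neq0.\]
The part of $\supp\rho$ where $m\neq0$ lies in $O(\epsilon^{-1})$ slabs of thickness $O(\epsilon^4)$, so it has volume $O(\epsilon^3)$. Hence
\begin{equation}\label{final}
\int_U|E|_{B'}^2\,\omega^n\leq C\left(\epsilon^2+\epsilon^{-2}\epsilon^3\right),
\end{equation}
which is less than $\delta^2$ for small $\epsilon$.
\end{proof}

\subsection{Cancelling the tensor in one chart}

Put $q=n(n+1)/2$ and $c=2^{3q/2}$.

\begin{lma}\label{cancel}
Let $J\in\mJ$, let $\chi:M\to[0,1]$ have compact support in $U$, and let $\delta>0$. There are $J'\in\mJ$ and a function $f\geq0$ on $M$ with $\|f\|\leq\delta$ such that, at every point of $M$,
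\[|N_{J'}|\leq c(1-\chi)|N_J|+f.\]
\end{lma}

\begin{proof}
As $\xi$ runs over the vectors $e_j$ and $e_j+e_k$ ($j<k$) of $\RR^n$, the matrices $\xi\otimes\xi$ form a basis $P_1,\dots,P_q$ of the symmetric matrices. Expand the matrix of $J$ as $Z=\sum_az_aP_a$ and set $v_a=\chi Dz_a$. Since the $P_a$ are constant,
\[\chi T=\sum_{a=1}^qv_a\wedge P_a.\]
Keep these $v_a$ fixed. Starting from $Z_0=Z$, obtain $Z_a$ from $Z_{a-1}$ by applying Lemma \ref{saw} to $v_a$ and $P_a$, with an error $E_a$ satisfying $\big\||E_a|_{B_a}\big\|\leq\delta/(2cq)$. Then
\[T_q=(1-\chi)T+\sum_{a=1}^qE_a,\]
and $B_q\geq2^{-q}B_a$ for $0\leq a\leq q$. So \eqref{mono} gives
\[|T_q|_{B_q}\leq c(1-\chi)|T|_B+c\sum_{a=1}^q|E_a|_{B_a}.\]
The structure defined by $Z_q$ agrees with $J$ outside a compact subset of $U$, so it extends by $J$ to some $J'\in\mJ$. By Lemma \ref{chart} we may take $f=2c\sum_a|E_a|_{B_a}$, extended by zero.
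\end{proof}

\subsection{Completion of proof}\label{completion}

By compactness and Darboux's theorem there are functions $\chi_1,\dots,\chi_r:M\to[0,1]$, each compactly supported in a Darboux chart, such that at every point of $M$ at least one of them equals $1$. Take any $J_0\in\mJ$ and $\delta>0$. Apply Lemma \ref{cancel} with $\chi_1,\dots,\chi_r$ in turn, producing structures $J_1,\dots,J_r$ and functions $f_1,\dots,f_r$. Combining the $r$ inequalities,
\[|N_{J_r}|\leq c^r|N_{J_0}|\prod_{k=1}^r(1-\chi_k)+c^r\sum_{k=1}^rf_k.\]
The product vanishes identically, so $\Nij(J_r)\leq(c^rr\delta)^2$. Neither $c$ nor $r$ depends on $\delta$, and Theorem \ref{main} follows.\qed

\medskip

For the $L^p$ statement in the introduction, read $\|\cdot\|$ as the $L^p$-norm throughout. The bound in \eqref{final} becomes $C(\epsilon^p+\epsilon^{3-p})$, which tends to zero for $1\leq p<3$. If one allows $M$ to have boundary, extend $\omega$ symplectically over a thin outer collar and take the charts in the enlarged manifold. The lemmas do not use compactness of the manifold, and the product above need only vanish on $M$.

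\end{document}
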